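\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\calP}{\mathcal P}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\Mbar}{\overline{\mathcal M}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Regular covers of arithmetic stacks]{Regular finite flat covers of regular stacks over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
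\maketitle

\section{Introduction}

Let $\XX$ be an algebraic stack of finite type over $\Z$ with finite diagonal, and let $M$ be its coarse moduli space. Call a vector bundle on $\XX$ \emph{faithful} if the stabilizer group scheme of every geometric point acts faithfully on the fiber. Such a bundle exists exactly when $\XX$ is a quotient stack \cite[\S2]{EHKV}.

Kresch and Vistoli \cite{KV} proved that over a field, a smooth separated Deligne--Mumford quotient stack with quasi-projective coarse space has a finite flat cover by a smooth scheme. We consider the arithmetic form of the problem: does a regular stack over $\Z$, for instance $\Mbar_{g,n}$, have a finite flat cover by a regular scheme? The argument of \cite{KV} rests on the Bertini theorem, and the Bertini regularity theorem over $\Z$ is open. Poonen's version \cite[Theorem~5.1]{Poonen} is conditional on the $abc$ conjecture, and Wang's \cite{Wang} excludes singular points only in a bounded range of residue characteristics. Finite flat covers over general bases are constructed in \cite{GLL} and \cite{DHM}, with no control of regularity.

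We show that the answer is yes, unconditionally and in every dimension. The stack need not be smooth or flat over $\Z$, its fibers need not be reduced, and its stabilizers may be wild or nonreduced.

\begin{theorem}\label{T:main}
Let $\XX$ be a regular algebraic stack of finite type over $\Z$ with finite diagonal. Assume that $\XX$ has a faithful vector bundle and that $M$ is a quasi-projective $\Z$-scheme. Then there exist a regular quasi-projective $\Z$-scheme $Y$ and a finite flat surjective morphism $\rho\colon Y\to\XX$ of constant degree. The following can be arranged simultaneously.
\begin{enumerate}
\item[(i)] For finitely many given regular locally closed substacks $\XX_j\subseteq\XX$, the schemes $Y\times_\XX\XX_j$ are regular.
\item[(ii)] If $\XX$ is Deligne--Mumford, then $\rho$ is \'etale over a neighborhood of a given finite set of points.
\item[(iii)] If $\XX$ is Deligne--Mumford, and $\ell$ is a given positive integer prime to the orders of all stabilizers, then $\deg\rho$ is prime to $\ell$.
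\end{enumerate}
\end{theorem}

If $\rho$ exists, each stabilizer acts freely on a fiber of $\rho$. Hence $\rho_*\OO_Y$ is faithful, and the order of each stabilizer divides $\deg\rho$. So neither the hypothesis on vector bundles nor the restriction on $\ell$ can be dropped.

\begin{corollary}\label{C:moduli}
For $2g-2+n>0$, the stack $\Mbar_{g,n}$ over $\Z$ has a finite flat cover by a regular projective scheme in which the preimage of the boundary is a normal crossings divisor.
\end{corollary}

The next corollary extends the covering lemmas of Kawamata \cite{Kawamata} and Bloch--Gieseker \cite{BG} to arithmetic schemes. The integers in it need not be invertible on $X$.

\begin{corollary}\label{C:Kawamata}
Let $X$ be a regular quasi-projective $\Z$-scheme, let $\sum D_i$ be a strict normal crossings divisor on $X$, and let $a_i$ be positive integers. There is a finite flat surjection $\rho\colon Y\to X$ with $Y$ regular such that $\rho^*D_i=a_iD_i'$, where $\sum D_i'$ is a strict normal crossings divisor. One can also require that a given line bundle become an $a$-th power on $Y$, for a given $a\ge1$, and that a given Azumaya algebra split on $Y$.
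\end{corollary}

Our substitute for the Bertini theorem over $\Z$ is a Bertini theorem over suitable number rings of every large degree. Fix $n,c,d\ge1$. Let $S$ be the affine space over $\Z$ whose points are the $c$-tuples $f=(f_1,\dots,f_c)$ of forms of degree $d$ in $x_0,\dots,x_n$. For a ring $A$ and $f\in S(A)$, let $H_f\subseteq\PP^n_A$ be the subscheme $f_1=\dots=f_c=0$.

\begin{theorem}\label{T:Bertini}
Let $X_1,\dots,X_k$ be regular locally closed subschemes of $\PP^n_\Z$. Let $C\subseteq S$ be a constructible set, possibly empty, that has codimension at least $2$ in every fiber of $S\to\Spec\Z$. For every sufficiently large $m$, there exist a number field $K$ of degree $m$ and $f\in S(\OO_K)$ with the following properties.
\begin{enumerate}
\item[(i)] For each $j$, the scheme $X_{j,\OO_K}$ is regular, and $H_f\cap X_{j,\OO_K}$ is regular and of codimension $c$ in $X_{j,\OO_K}$ at each of its points.
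\item[(ii)] The image of $f\colon\Spec\OO_K\to S$ is disjoint from $C$.
\end{enumerate}
\end{theorem}

We do not obtain $K=\Q$, so the Bertini problem over $\Z$ itself remains open. For the same reason, the scheme $Y$ in Theorem~\ref{T:main} is defined over a number ring, and we do not claim that $Y_\Q$ is geometrically connected.

The closest earlier result to Theorem~\ref{T:Bertini} is that of Autissier \cite{Autissier}, who finds, after extending the number ring, a hypersurface section with no new singular fibers. That does not give regularity along the old singular fibers, where the extension may even destroy the regularity of the ambient scheme. Over a local base, regular sections are known to exist; see \cite{JS}, \cite{GK} and \cite[Theorem~2.15]{BMP}. Transcendental extensions of the base are studied in \cite{Tanaka}.

To prove Theorem~\ref{T:Bertini} we restrict the parameter to a curve and then to a horizontal divisor on that curve, as in Moret-Bailly's treatment of Skolem problems \cite{MB}. Our divisor is allowed to meet the locus of bad parameters. A sieve over the closed points of that locus makes it do so transversally, which is enough for regularity and works in every large degree. Theorem~\ref{T:main} then follows by the projective bundle construction of \cite{KV}.

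\section{Transverse sections}

The data of Theorem~\ref{T:Bertini} are fixed until the end of Section~\ref{S:singular}. We will test regularity on strata, a device familiar from the Bertini theorems over local bases.

\begin{lemma}\label{L:local}
Let $(A,\mm)$ be a regular local ring, let $(A',\mm')$ be a local quotient of $A$, and let $g_1,\dots,g_c\in\mm$. If the images of the $g_i$ in $\mm'/\mm'^2$ are linearly independent, then the $g_i$ are part of a regular system of parameters of $A$.
\end{lemma}

\begin{proof}
A linear relation in $\mm/\mm^2$ would map to one in $\mm'/\mm'^2$.
\end{proof}

A \emph{stratification} of a scheme of finite type over $\Z$ is a partition into finitely many locally closed subschemes, each smooth over $\Z$ or over some $\F_p$. Since $\Q$ and the $\F_p$ are perfect, stratifications exist by generic smoothness and Noetherian induction. Fix one for each $X_j$.

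Let $T$ be one of these strata and let $\kappa$ be a field. Then $T_\kappa:=T\times_\Z\Spec\kappa$ is smooth over $\kappa$, possibly empty. Call $f\in S(\kappa)$ \emph{transverse} to $T$ if the differentials on $T_\kappa$ of local equations for $f_1,\dots,f_c$ are linearly independent at every point of $H_f\cap T_\kappa$.

\begin{lemma}\label{L:open}
There is an open subset $U\subseteq S-C$, meeting every fiber of $S\to\Spec\Z$, all of whose points are transverse to all strata of all the $X_j$.
\end{lemma}

\begin{proof}
The set of points of $S$ not transverse to $T$ is the image of a closed subset of $T\times S$, so it is constructible. Let $\kappa$ be algebraically closed, and let $x\in T_\kappa$ be a closed point at which $T_\kappa$ has dimension $e$. Forms of degree $d$ surject onto the $1$-jets at $x$. So the tuples that vanish at $x$ with dependent differentials have codimension $c+(e-c+1)$ if $c\le e$, and codimension $c$ if $c>e$. In either case the codimension exceeds $e$. Hence the nontransverse tuples are not dense in $S_\kappa$.

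The union of $C$ and these finitely many sets is therefore constructible, and dense in no fiber. Write it as a finite union of irreducible locally closed sets. The closure of each one is either a proper closed subset of a single closed fiber, or, with its reduced structure, flat over $\Z$ of relative dimension less than that of $S$. Let $U$ be the complement of these closures.
\end{proof}

\section{A one-parameter family}

An element $\gamma\in S(\Z[t])$ is a morphism $\Aff^1_\Z\to S$. Given $\gamma$, put
\[
 W_j:=H_\gamma\cap(X_j\times\Aff^1).
\]

\begin{lemma}\label{L:curve}
There exists $\gamma\in S(\Z[t])$ such that
\begin{enumerate}
\item[(a)] $\gamma^{-1}(U)$ meets every fiber of $\Aff^1_\Z\to\Spec\Z$;
\item[(b)] $\gamma^{-1}(C)$ does not meet $\Aff^1_\Q$;
\item[(c)] each $W_{j,\Q}$ is smooth and of codimension $c$ in $X_{j,\Q}\times\Aff^1$ at each of its points.
\end{enumerate}
\end{lemma}

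\begin{proof}
Since $S(\Z)$ is Zariski dense in $S_\Q$, we can choose $a\in S(\Z)\cap U(\Q)$. The reduction of $a$ lies in $U$ for all primes outside a finite set $\Sigma$. For $p\in\Sigma$, choose a closed point $u_p$ of $U_{\F_p}$, and write its residue field as $\F_p(\tau_p)$ with $\tau_p\ne0$. There is $b_p\in S(\F_p[t])$ with $a+\tau_pb_p(\tau_p)=u_p$. Choose $b\in S(\Z[t])$ reducing to $b_p$ for every $p\in\Sigma$. Let $\nu=\prod_{p\in\Sigma}p$, and set
\[
 \gamma_v(t):=a+t\bigl(b(t)+\nu v\bigr).
\]
Then (a) holds for every $v\in S(\Z)$. It suffices to show that (b) and (c) hold for all $v$ in a dense open subset of $S_\Q$.

Over $t=0$ they hold because $a\in U(\Q)$; for (c), use Lemma~\ref{L:local} and the smoothness of $X_{j,\Q}$. For fixed $t\ne0$, the map $v\mapsto\gamma_v(t)$ is an affine automorphism. So the pairs $(t,v)$ with $t\ne0$ and $\gamma_v(t)\in C_\Q$ form a set of dimension at most $\dim S_\Q-1$, which gives (b) for general $v$. Likewise, the scheme of triples $(x,t,v)$ with $t\ne0$ and $x\in H_{\gamma_v(t)}\cap X_{j,\Q}$ is a bundle of affine subspaces of codimension $c$ in $S_\Q$ over $X_{j,\Q}\times(\Aff^1-\{0\})$. It is therefore smooth. Generic smoothness in characteristic $0$, applied to its projection to $S_\Q$, gives (c) for general $v$.
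\end{proof}

Fix such a $\gamma$, and let $B:=\Aff^1_\Z-\gamma^{-1}(U)$ be the set of bad parameters. By (a), each fiber of $B\to\Spec\Z$ is finite. Let $\Delta\in\Q[t]$ be the monic squarefree polynomial with zero set $B_\Q$.

\begin{lemma}\label{L:spread}
There is an integer $N>1$ with the following properties.
\begin{enumerate}
\item[(a)] The set $\gamma^{-1}(C)$ lies over the primes dividing $N$.
\item[(b)] Over $\Z[1/N]$, both $X_j$ and $W_j$ are smooth, and $W_j$ has codimension $c$ in $X_j\times\Aff^1$ at each of its points.
\item[(c)] We have $\Delta\in\Z[1/N][t]$, the ring $R:=\Z[1/N][t]/(\Delta)$ is \'etale over $\Z[1/N]$, and the part of $B$ over $\Z[1/N]$ is contained in $\Spec R$.
\item[(d)] Each $W_j\times_{\Aff^1}\Spec R$ has a stratification whose strata are all smooth over $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (a), (b) and (c) hold over $\Q$, so they hold for all sufficiently divisible $N$. For (d), take any stratification and multiply $N$ by the characteristics of the strata that lie over finite fields. The remaining strata are smooth over $\Z$, and hence over the \'etale $\Z$-algebra $R$.
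\end{proof}

\section{Squarefree values on the bad locus}

The main result of this section is Lemma~\ref{L:polynomial}. It uses the classical sieve for squarefree elements of a number ring, which we recall first.

\begin{lemma}\label{L:sieve}
Let $E$ be a number field, let $\alpha\in\OO_E$, and let $\nu$ be a positive integer. There exists $\beta\in\alpha+\nu\OO_E$ such that $\beta\notin\pp^2$ for every maximal ideal $\pp\nmid\nu$.
\end{lemma}

\begin{proof}
Let $e=[E:\Q]$. Give $E\otimes\R$ the norm $\|\beta\|=\max_\sigma|\sigma(\beta)|$, where $\sigma$ runs over the complex embeddings of $E$. The number of $\beta\in\alpha+\nu\OO_E$ with $\|\beta\|\le x$ is asymptotic to $\lambda x^e$ for some $\lambda>0$. Fix $r>0$. By the Chinese remainder theorem, the proportion of these that lie in no $\pp^2$ with $\pp\nmid\nu$ and $\Nm\pp\le r$ tends to
\[
 \prod_{\pp\nmid\nu,\ \Nm\pp\le r}\bigl(1-(\Nm\pp)^{-2}\bigr)\ \ge\ \zeta_E(2)^{-1}
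\]
as $x\to\infty$.

Now let $\Nm\pp>r$, and put $\delta=(\Nm\pp)^{2/e}$. Every nonzero $\beta\in\pp^2$ has $\|\beta\|\ge\delta$, so the open balls of radius $\delta/2$ about the elements of $\pp^2$ are disjoint. The number of nonzero $\beta\in\pp^2$ with $\|\beta\|\le x$ is thus $0$ if $x<\delta$, and at most $(2x/\delta+1)^e\le3^ex^e(\Nm\pp)^{-2}$ otherwise. So the primes of norm greater than $r$ remove at most
\[
 1+3^ex^e\sum_{\Nm\pp>r}(\Nm\pp)^{-2}
\]
elements. Choose $r$ so that $3^e\sum_{\Nm\pp>r}(\Nm\pp)^{-2}<\lambda\,\zeta_E(2)^{-1}$, and let $x\to\infty$.
\end{proof}

\begin{lemma}\label{L:polynomial}
For every $m>\deg\Delta$, there is a monic $F\in\Z[t]$ of degree $m$ that is irreducible modulo each prime dividing $N$, and whose image in $R$ lies in the square of no maximal ideal.
\end{lemma}

\begin{proof}
Choose a monic $F_0\in\Z[t]$ of degree $m$ that is irreducible modulo each $p\mid N$. Since $R$ is finite \'etale over $\Z[1/N]$, we have $R=\prod_i\OO_{E_i}[1/N]$ for number fields $E_i$. Let $\Lambda\subseteq R$ be the image of the integer polynomials of degree less than $\deg\Delta$, so that $\Lambda[1/N]=R$. Choose $u\ge0$ such that, in $R$,
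\[
 N^u\prod_i\OO_{E_i}\subseteq\Lambda
 \qquad\text{and}\qquad
 N^uF_0\in\prod_i\OO_{E_i}.
\]
By Lemma~\ref{L:sieve} for each $E_i$, there is $\eta\in\prod_i\OO_{E_i}$ such that $N^uF_0+N^{2u+1}\eta$ lies in the square of no maximal ideal of $R$. Let $G\in\Z[t]$ be the polynomial of degree less than $\deg\Delta$ with image $N^u\eta$. Since $N$ is a unit in $R$, the polynomial $F:=F_0+NG$ has the required properties.
\end{proof}

\section{Singular points of the section}\label{S:singular}

Let $m$ exceed both $\deg\Delta$ and the degrees of the finitely many points of $B$ over the primes dividing $N$. Take $F$ as in Lemma~\ref{L:polynomial}. Since $N>1$, it is irreducible over $\Q$. Let $\theta$ be a root, and put
\[
 K:=\Q(\theta),\qquad f:=\gamma(\theta)\in S(\OO_K).
\]
Each $X_{j,\OO_K}$ is regular. Indeed, over $\Z[1/N]$ it is smooth over $\OO_K[1/N]$. For $p\mid N$, the polynomial $F$ is separable modulo $p$, so $X_{j,\OO_K}\to X_j$ is \'etale at the points over $p$.

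Let $y$ be a closed point of $H_f\cap X_{j,\OO_K}$. Let $\qq$ be its image in $\Spec\OO_K$, let $z$ be the image of $\qq$ under $\theta\colon\Spec\OO_K\to\Aff^1_\Z$, and let $p$ be the residue characteristic. If $p\mid N$, then $z$ has degree $m$ over $\F_p$. Thus
\begin{equation}\label{E:avoid}
 p\mid N\quad\Longrightarrow\quad z\notin B.
\end{equation}

\begin{lemma}[Points over good parameters]\label{L:good}
If $z\notin B$, then $H_f\cap X_{j,\OO_K}$ is regular of codimension $c$ at $y$.
\end{lemma}

\begin{proof}
Let $\kappa=\OO_K/\qq$, and let $T$ be the stratum of $X_j$ containing the image of $y$. The reduction of $f$ lies in $U(\kappa)$, so it is transverse to $T$. Apply Lemma~\ref{L:local} to the local ring of $X_{j,\OO_K}$ at $y$ and its quotient $\OO_{T_\kappa,y}$.
\end{proof}

\begin{lemma}[Points over bad parameters]\label{L:bad}
If $z\in B$, then $H_f\cap X_{j,\OO_K}$ is regular of codimension $c$ at $y$.
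\end{lemma}

\begin{proof}
By \eqref{E:avoid} we have $p\nmid N$, so $z\in\Spec R$. The polynomial $F$ vanishes at $z$, so by its choice it is a uniformizer of $R$ at $z$. By Lemma~\ref{L:local}, the ring $\Z[t]/(F)=\Z[\theta]$ is regular at $z$. It therefore agrees there with its normalization $\OO_K$. So we may view $y$ as a point of $W_j$, and
\[
 \OO_{X_{j,\OO_K},y}=\OO_{X_j\times\Aff^1,y}/(F),
 \qquad
 \OO_{H_f\cap X_{j,\OO_K},y}=\OO_{W_j,y}/(F).
\]
By Lemma~\ref{L:spread}(b), the $c$ local equations of $W_j$ are part of a regular system of parameters of $\OO_{X_j\times\Aff^1,y}$. By Lemma~\ref{L:spread}(d), the point $y$ lies on a locally closed subscheme $T\subseteq W_j$ that is smooth over $R$. Since $F$ is a uniformizer of $R$ at $z$, it does not lie in $\mm_{T,y}^2$, and hence it does not lie in $\mm_{W_j,y}^2$. So the $c$ equations together with $F$ are part of a regular system of parameters of $\OO_{X_j\times\Aff^1,y}$.
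\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Bertini}]
Part (i) can be checked at closed points, where it is given by Lemmas \ref{L:good} and~\ref{L:bad}. The set $\gamma^{-1}(C)$ is contained in $B$ and lies over the primes dividing $N$, so (ii) follows from \eqref{E:avoid}.
\end{proof}

\section{Points with automorphisms}

Now let $\XX$ be as in Theorem~\ref{T:main}. The construction in this section is that of Kresch and Vistoli \cite{KV}. We give the details because we need it over $\Z$, for possibly nonreduced stabilizers, and with an exceptional set of codimension at least $2$.

We use the Keel--Mori theorem in the following form (\cite{KM}, \cite[\S6]{Rydh}). A stack of finite type over $\Z$ with finite diagonal has a coarse space, which is a separated algebraic space of finite type over $\Z$. The map to it is a proper universal homeomorphism and pushes the structure sheaf forward to the structure sheaf. Its formation commutes with flat base change. \'Etale locally on the coarse space, the stack has a finite flat cover by an affine scheme. In the Deligne--Mumford case, the degree of this local cover can be taken to be the order of a stabilizer \cite[Theorem~11.3.1]{Olsson}.

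Choose finitely many such local covers of $\XX$, each of constant degree, over an affine \'etale cover of $M$. Let $e$ be the least common multiple of their degrees. In the situation of Theorem~\ref{T:main}(iii), we may assume that $e$ is prime to $\ell$; otherwise put $\ell=1$.

Let $\EE$ be a faithful vector bundle. After adding trivial summands, we may assume that $\FF:=\EE\oplus\OO_\XX$ has constant rank $r$. Let $b\ge0$ bound the dimensions of the fibers of $M\to\Spec\Z$, and put
\[
 s:=r+b+1,\qquad c:=rs-1.
\]
Let $\calP\to\XX$ be the $\PP^c$-bundle of lines in $\mathcal{H}om(\OO_\XX^s,\FF)$. Let $\calZ\subseteq\calP$ be the closed locus of maps that are not surjective. It has codimension $s-r+1=b+2$ in each fiber. Let $\pi\colon\calP\to P$ be the coarse space, which is proper over $M$, and let $Z:=\pi(\calZ)$.

\begin{lemma}\label{L:free}
The map $\calP-\calZ\to P-Z$ is an isomorphism.
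\end{lemma}

\begin{proof}
Let $x$ be a geometric point of $\XX$ with field $\kappa$ and stabilizer $G$, and let $\phi\colon\kappa^s\to\FF_x$ be surjective. Suppose that a point $g$ of $G$, with values in a $\kappa$-algebra, preserves the line spanned by $\phi$. Then $g$ acts on $\FF_x$ as a scalar. The scalar is $1$ because of the summand $\OO_\XX$, so $g=1$ because $\EE$ is faithful. Thus $\calP-\calZ$ has trivial stabilizers. It is therefore an algebraic space, and equals its coarse space $P-Z$.
\end{proof}

\begin{lemma}\label{L:embedding}
There exist an integer $h\ge1$ prime to $\ell$ and an immersion $P\hookrightarrow\PP^n_\Z$ such that the pullback of $\OO_{\PP^n}(1)$ to each geometric fiber $\PP^c$ of $\calP\to\XX$ is $\OO(eh)$.
\end{lemma}

\begin{proof}
We claim that $L:=\pi_*\OO_\calP(e)$ is a line bundle, ample relative to $M$, with $\pi^*L=\OO_\calP(e)$. This is \'etale local on $M$. So we may assume that $M$ is affine and that there is a finite flat cover $V\to\XX$ of degree $\delta\mid e$, with $V$ affine. Let $\calP':=\calP\times_\XX V$, a projective bundle over $V$.

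The preimage in $\calP'$ of a point of $P$ is a finite set, so $\OO_{\calP'}(1)$ is trivial on a neighborhood of it. Since $\calP'\to P$ is finite, we may take this neighborhood to be the preimage of an open subset $P_0\subseteq P$. The norm along $\calP'\to\calP$ of a trivialization is a trivialization of $\OO_\calP(\delta)$ on $\pi^{-1}(P_0)$. Since $\pi_*\OO_\calP=\OO_P$, it follows that $L$ is a line bundle with $\pi^*L=\OO_\calP(e)$. Its pullback under the finite surjection $\calP'\to P$ is ample, and $P$ is proper over $M$, so $L$ is ample. This proves the claim.

Return to the original $M$. Since $M$ is quasi-projective, $P$ is a scheme, and the tensor product of $L$ with the pullback of a suitable ample bundle on $M$ is ample. All of its sufficiently large powers are very ample over $\Z$. Take an exponent $h$ prime to $\ell$.
\end{proof}

Fix $d\ge b+1$ prime to $\ell$, and form $S$ using these $n$, $c$ and $d$. Let $C\subseteq S$ be the set of points at which, over an algebraic closure $\kappa$ of the residue field, either $H_f$ meets $Z_\kappa$ or the map $H_f\cap P_\kappa\to M_\kappa$ has a fiber of positive dimension. This set is constructible, by Chevalley's theorems.

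\begin{lemma}\label{L:codim}
The set $C$ has codimension at least $2$ in every fiber of $S\to\Spec\Z$.
\end{lemma}

\begin{proof}
Let $\kappa$ be algebraically closed. For $x\in M(\kappa)$, the fiber $P_x$ is the image of $\PP^c_\kappa$ under a finite map. So $\dim P_x=c$ and $\dim Z_x\le c-b-2$. Hence $\dim Z_\kappa\le c-2$. Passing through a given point imposes $c$ independent conditions on $f$, so the tuples for which $H_f$ meets $Z_\kappa$ have codimension at least $2$.

Now fix $x$, and suppose that $\dim(H_f\cap P_x)>0$. Then some $f_i$ vanishes on a positive-dimensional irreducible component of $P_x\cap\{f_1=\dots=f_{i-1}=0\}$. On such a component some ratio $x_u/x_v$ is nonconstant, so the monomials $x_u^ax_v^{d-a}$ with $0\le a\le d$ are linearly independent on it. For fixed $f_1,\dots,f_{i-1}$, the form $f_i$ therefore lies in one of finitely many subspaces of codimension at least $d+1$. So the tuples with $\dim(H_f\cap P_x)>0$ have codimension at least $d+1$. As $x$ varies, they sweep out a set of codimension at least $d+1-b\ge2$.
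\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Include $\XX$ itself among the $\XX_j$. For (ii), specialize each of the given points to a closed point, and include also the reduced closed substacks supported at these closed points. They are gerbes over finite fields, \'etale over the prime field, and in particular regular.

Put $X_j:=(\calP-\calZ)\times_\XX\XX_j$. It is smooth over $\XX_j$, so it is regular. By Lemmas \ref{L:free} and~\ref{L:embedding}, it is a locally closed subscheme of $\PP^n_\Z$. By Lemma~\ref{L:codim}, we may apply Theorem~\ref{T:Bertini} to the $X_j$ and $C$, with a large $m$ prime to $\ell$. Let $K$ and $f$ be the result, and let $Y\subseteq\calP_{\OO_K}$ be the preimage of $H_f$.

Since $f$ avoids $C$, the substack $Y$ is disjoint from $\calZ_{\OO_K}$. So $Y$ is a quasi-projective scheme, and
\[
 Y\times_\XX\XX_j=H_f\cap X_{j,\OO_K}
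\]
is regular for every $j$. In particular $Y$ is regular, and (i) holds.

Again since $f$ avoids $C$, the projective morphism $Y\to\XX_{\OO_K}$ has finite fibers, so it is finite. In each geometric fiber $\PP^c$, the scheme $Y$ is cut out by $c$ forms of degree $ehd$ with finitely many common zeros. These form a regular sequence. Hence $Y\to\XX_{\OO_K}$ is flat, and its degree is $(ehd)^c$ by B\'ezout's theorem. Composing with $\XX_{\OO_K}\to\XX$ gives a finite flat surjection $\rho$ with
\[
 \deg\rho=m\,(ehd)^c.
\]
This proves (iii).

For (ii), let $\XX_j$ be one of the gerbes above, of characteristic $p$. Then $Y\times_\XX\XX_j$ is a regular finite $\F_p$-scheme. It is \'etale over $\F_p$, and hence over $\XX_j$. Since $\rho$ is finite and flat, it is \'etale over a neighborhood of this closed point. That neighborhood contains every point specializing to it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:moduli}]
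The stack $\Mbar_{g,n}$ is a smooth proper Deligne--Mumford stack over $\Z$, its boundary is a relative normal crossings divisor, and its coarse space is projective \cite{DM,Knudsen}. The third power of the log canonical bundle of a stable pointed curve is very ample and has no higher cohomology, so its direct image is a faithful vector bundle. Apply Theorem~\ref{T:main}, with $\XX_j$ the locus of curves having exactly $j$ nodes.

\'Etale locally at a point of $\XX_j$, the boundary is $u_1\cdots u_j=0$, and $\XX_j$ is $u_1=\dots=u_j=0$. By flatness, the $u_i$ pull back to a regular sequence on $Y$, and by (i) its zero scheme is regular. So the pullbacks are part of a regular system of parameters.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Kawamata}]
Let $\XX\to X$ be the root stack obtained by extracting an $a_i$-th root $\mathcal D_i$ of each $D_i$ \cite{Cadman}. Over an affine open $\Spec A$ on which $D_i$ has equation $u_i$, it is the quotient of
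\[
 \Spec A[w_1,w_2,\dots]/(w_1^{a_1}-u_1,\ w_2^{a_2}-u_2,\ \dots)
\]
by $\prod\mu_{a_i}$. This scheme is regular and flat over $A$, and the $w_i$ define a strict normal crossings divisor on it. Regularity descends along faithfully flat maps, so $\XX$ and all intersections of the $\mathcal D_i$ are regular. The diagonal of $\XX$ is finite, its coarse space is $X$, and $\bigoplus\OO(\mathcal D_i)$ is faithful. Apply Theorem~\ref{T:main} with these intersections as the $\XX_j$, and let $D_i'$ be the preimage of $\mathcal D_i$. The map $Y\to X$ is flat, proper and quasi-finite, and $\sum D_i'$ has strict normal crossings as in the previous proof.

For the last assertion, we may assume that $X$ is connected. Apply Theorem~\ref{T:main} twice more, each time to a gerbe over the scheme just constructed, using (i) to preserve the crossings. The first is the $\mu_a$-gerbe of $a$-th roots of the line bundle. If the Azumaya algebra has rank $q^2$, the second is the $\mu_q$-gerbe of its presentations as $\mathcal{E}nd(\mathcal V)$ together with a trivialization of $\det\mathcal V$. Each gerbe is smooth over its base, has finite diagonal, and carries a faithful tautological bundle.
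\end{proof}

\end{document}
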